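# A sharp bound and the constant term for the maximum occupation number of composite boson states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pauli principle limits how often a bosonic state made of two fermions can be occupied. Rombouts, Van Neck, Peirs and Pollet located this maximum occupation number between $S^2/4+1/4$ and $S^2/4+1$, where $S$ is the sum of the canonical coefficients $c_\alpha$ of the normalized pair wave function. We determine the constant that these bounds leave open. The maximum occupation number equals $S^2/4+\kappa$, with $\kappa$ an explicit integral, up to an error of at most $3\sum_\alpha c_\alpha^3/(4S)$. This holds for every pair wave function with finite $S$. For excitons the error is inversely proportional to the volume. We also prove the upper bound $(S+1/S)^2/4$, which is attained by any odd number of equal coefficients. Both results follow from an exact formula for the largest eigenvalue of the pairing operator. The same formula gives bounds at every fixed particle number.

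## I. Introduction

A state of elementary bosons can hold any number of particles. A state of bound fermion pairs in general cannot, because the pairs compete for the same fermion orbitals. Rombouts, Van Neck, Peirs and Pollet [1] defined the *maximum occupation number* (MON) as the largest eigenvalue of the number operator of the pair state. They proved

$$
\frac{S^2}{4}+\frac14\le \mathrm{MON}\le\frac{S^2}{4}+1, \tag{1}
$$

where $S=\sum_\alpha c_\alpha$, and the canonical coefficients $c_\alpha>0$ satisfy $\sum_\alpha c_\alpha^2=1$.

Other known bounds use different information. For $N$ pairs in $M$ pair levels, Yang [2] found the bound $N(M-N+1)/M$. Tennie, Vedral and Schilling [3] proved it for hard-core bosons. The bosonic quality of the mean-field condensate has been bounded in terms of the purity $\sum_\alpha c_\alpha^4$ [4], and coherent states have been used to estimate the MON from below [5]. Christiansen [6] obtained a purity bound on the occupation of a pair state that is an eigenvector of the two-body density matrix. To our knowledge, Eq. (1) has remained the best general estimate of the MON itself. Its uncertainty is $3/4$ however large the system is.

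Here we remove this uncertainty. For every pair state with $S<\infty$ we prove

$$
\left|\mathrm{MON}-\frac{S^2}{4}-\kappa\right|\le\frac34\,m,\qquad m=\frac1S\sum_\alpha c_\alpha^3\le\frac1S, \tag{2}
$$

where

$$
\kappa=-\frac{S}{2\pi}\int_0^\infty\ln\phi(t)\,dt,\qquad \phi(t)=\frac1S\sum_\alpha\frac{c_\alpha t^2}{t^2+c_\alpha^2}. \tag{3}
$$

We also prove

$$
\mathrm{MON}\le\frac14\left(S+\frac1S\right)^2. \tag{4}
$$

For finitely many coefficients, equality holds in Eq. (4) exactly when they are all equal and their number is odd. Yang's bound gives $\mathrm{MON}\le(M+1)^2/4M$. Equation (4) shows that $M$ may be replaced there by the effective number of levels $S^2\le M$.

We start from the algebraic solution of the pairing problem [7,8], whose equations we rederive. The electrostatic reading of such equations goes back to Stieltjes [9]. Real roots are known to occur in the strong-pairing phase of the closely related $p+ip$ model [10]. Richardson [11] and Yuzbashyan, Baytin and Altshuler [12] used a Riccati equation to expand the pairing energy formally for large systems. The constant $\kappa$ has the random-phase form found in those expansions, and a partial-fraction expansion like our Eq. (13) appears in Ref. [12]. What we add is an exact remainder and its control for arbitrary coefficients.

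## II. The maximum occupation number and the roots of the pairing problem

In canonical form, with the phases absorbed in the orbitals, the boson is created by

$$
b^\dagger=\sum_{\alpha=1}^M c_\alpha P_\alpha^\dagger,\qquad P_\alpha^\dagger=a^\dagger_\alpha a^\dagger_{\bar\alpha},\qquad c_1\ge c_2\ge\dots>0 . \tag{5}
$$

Thus $\mathrm{MON}=\|b\|^2$. We write $\epsilon_\alpha=c_\alpha^2$ and $Q=\sum_\alpha\epsilon_\alpha$. It is convenient to leave $Q$ free in the derivations; a normalized state has $Q=1$. We take $M$ finite and pass to $M=\infty$ at the end of each argument.

A level occupied by a single fermion is annihilated by both $P_\alpha$ and $P_\alpha^\dagger$. In a sector with such levels, $b^\dagger b$ is a principal submatrix of its matrix on fully paired states. It therefore suffices to study fully paired states, on which $[P_\alpha,P_\beta^\dagger]=\delta_{\alpha\beta}(1-2P_\alpha^\dagger P_\alpha)$.

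Let $\Lambda_N$ be the largest eigenvalue of $b^\dagger b$ for $N$ pairs. It is also the largest eigenvalue of $bb^\dagger$ for $n=N-1$ pairs. Exchanging particles and holes gives $\Lambda_N=\Lambda_{M+1-N}$, so we may assume $2n<M$.

*Positive roots:* Define

$$
C^\dagger(y)=\sum_\alpha\frac{c_\alpha P_\alpha^\dagger}{\epsilon_\alpha+y},\qquad f(y)=\sum_\alpha\frac{\epsilon_\alpha}{\epsilon_\alpha+y}.
$$

One has $[b,b^\dagger]|0\rangle=Q|0\rangle$ and $[b,C^\dagger(y)]|0\rangle=f(y)|0\rangle$. The double commutators are

$$
[[b,b^\dagger],C^\dagger(y)]=-2b^\dagger+2yC^\dagger(y),\qquad
[[b,C^\dagger(y)],C^\dagger(y')]=-2\,\frac{yC^\dagger(y)-y'C^\dagger(y')}{y-y'} .
$$

Take $|\Phi\rangle=\prod_{j=1}^nC^\dagger(y_j)|0\rangle$ and put $Y=\sum_jy_j$. Commuting $b$ to the right gives

$$
bb^\dagger|\Phi\rangle=(Q+2Y)|\Phi\rangle-\sum_jF_j\,b^\dagger\prod_{k\ne j}C^\dagger(y_k)|0\rangle . \tag{6}
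$$

In the variables $x_j=1/y_j$,

$$
F_j(x)=2+\sum_{k\ne j}\frac{2}{1-x_k/x_j}-\sum_\alpha\frac{\epsilon_\alpha x_j}{1+\epsilon_\alpha x_j}. \tag{7}
$$

Now $F_j=x_j\,\partial\ln W/\partial x_j$, where

$$
W=\prod_{j<k}(x_k-x_j)^2\prod_j\frac{x_j^2}{\prod_\alpha(1+\epsilon_\alpha x_j)} .
$$

On the region $0<x_1<\dots<x_n$ we have $W\le\prod_j\big[x_j^{2j}/\prod_\alpha(1+\epsilon_\alpha x_j)\big]$. Since $2n<M$, each factor in this bound is bounded and vanishes at $0$ and $\infty$. Also, $W$ vanishes when two points meet. Hence $W$ has an interior maximum, where all $F_j=0$. From now on $x_j=1/y_j$ denotes this solution.

The state $|\Phi\rangle$ has a positive component on every $n$-pair configuration, and $bb^\dagger$ has nonnegative matrix elements. By the Perron–Frobenius theorem, $|\Phi\rangle$ belongs to the largest eigenvalue:

$$
\Lambda_N=Q+2Y. \tag{8}
$$

*Comparison principle:* Let $x$ and $x'$ be strictly increasing positive lists of the same length. If $F_j(x)\ge F_j(x')$ for all $j$, then $x_j\le x'_j$ for all $j$.

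To see this, suppose that the largest ratio $x_j/x_j'$ exceeds one, and consider an index $j$ where it is attained. Then $x_k/x_j\le x_k'/x_j'$ for all $k$, and these two ratios lie on the same side of one. The first sum in Eq. (7) is therefore no larger for $x$ than for $x'$. The second sum is strictly larger. So $F_j(x)<F_j(x')$, a contradiction.

Deleting the largest root of a solution makes all remaining $F_j$ positive. The comparison principle then shows that $Y$ increases with $n$. In particular, $\mathrm{MON}=\Lambda_{n+1}$ when $M=2n+1$.

*An equation for the roots:* For $z\ge0$ put

$$
p_j(z)=\frac{y_j}{y_j+z},\qquad h(z)=\sum_jp_j,\qquad \sigma(z)=-zh'(z)=\sum_jp_j(1-p_j).
$$

For a function $\chi$ define the linear operation

$$
(\mathcal L\chi)(z)=\sum_\alpha\epsilon_\alpha\frac{\chi(z)-\chi(\epsilon_\alpha)}{\epsilon_\alpha-z}. \tag{9}
$$

One checks that $\mathcal Lp_j=f(y_j)p_j$. The equations $F_j=0$ say that $f(y_j)=2+2\sum_{k\ne j}y_k/(y_k-y_j)$. Using $(p_jy_k-p_ky_j)/(y_k-y_j)=p_jp_k$, we obtain

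$$
\mathcal Lh=h^2+h+\sigma,\qquad\sum_\alpha\epsilon_\alpha h(\epsilon_\alpha)=2Y. \tag{10}
$$

The second relation is the coefficient of $1/z$ in the first at large $z$.

We compare $h$ with

$$
h_0(z)=\frac12\sum_\alpha\frac{c_\alpha}{c_\alpha+\omega},\qquad\omega=\sqrt z. \tag{11}
$$

For this function,

$$
\mathcal Lh_0=\frac12\sum_{\alpha,\beta}\frac{c_\alpha^2c_\beta}{(c_\alpha+c_\beta)(c_\alpha+\omega)(c_\beta+\omega)} .
$$

Symmetrizing in $\alpha,\beta$, here and in $\sum_\alpha\epsilon_\alpha h_0(\epsilon_\alpha)$, gives

$$
\mathcal Lh_0=h_0^2,\qquad\sum_\alpha\epsilon_\alpha h_0(\epsilon_\alpha)=\frac{S^2}{4}. \tag{12}
$$

*An exact formula:* Consider the rational function

$$
G(z)=\frac1S\sum_\alpha\frac{c_\alpha z}{z-\epsilon_\alpha}.
$$

It has negative derivative between its poles and tends to one at infinity. Its zeros, which we call nodes, are $z_0=0$ and one point between each two consecutive distinct values of $\epsilon_\alpha$. Therefore

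$$
1-\frac1{G(z)}=\sum_k\frac{\mu_k}{z-z_k},\qquad\mu_k=-\frac1{G'(z_k)}>0. \tag{13}
$$

We write $\langle\chi\rangle=\sum_k\mu_k\chi(z_k)$. Expanding Eq. (13) at large $z$ gives $\langle1\rangle=m$. Evaluating it at $z=\epsilon_\alpha$ gives $\sum_k\mu_k/(\epsilon_\alpha-z_k)=1$.

Furthermore,

$$
\sum_\alpha\frac{\epsilon_\alpha}{\epsilon_\alpha-z}-2h_0(z)=\omega\sum_\alpha\frac{c_\alpha}{\epsilon_\alpha-z},
$$

and the right side vanishes at every node. Hence, for any $\chi$,

$$
\sum_\alpha\epsilon_\alpha\chi(\epsilon_\alpha)=\sum_k\mu_k\sum_\alpha\frac{\epsilon_\alpha\chi(\epsilon_\alpha)}{\epsilon_\alpha-z_k}=\langle2h_0\chi-\mathcal L\chi\rangle. \tag{14}
$$

The choices $\chi=1$, $h_0$ and $h$ give

$$
\langle h_0\rangle=\frac Q2,\qquad\langle h_0^2\rangle=\frac{S^2}4,\qquad2Y=\langle2h_0h-h^2-h-\sigma\rangle .
$$

Completing the square, we arrive at

$$
\boxed{\;\Lambda_N=\frac{S^2}{4}+\frac Q2+\frac m4-\langle d^2+\sigma\rangle,\qquad d=h-h_0+\frac12\;} \tag{15}
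$$

The weights $\mu_k$ and the terms $d^2$ and $\sigma$ are all nonnegative.

## III. The maximum occupation number beyond leading order

*The constant:* Let $\theta(s)=\sum_\alpha\arctan(c_\alpha s)$. An elementary integration, followed by the substitution $t=1/s$, gives

$$
h_0(z)=\frac1\pi\int_0^\infty\frac{d\theta(s)}{1+zs^2}=\frac S\pi\int_0^\infty\frac{\phi(t)\,dt}{t^2+z}. \tag{16}
$$

Put $\sigma_0=-zh_0'$, with $\sigma_0(0)=0$. Since $G(-t^2)=\phi(t)$, Eq. (13) gives $\langle(t^2+z)^{-1}\rangle=1/\phi-1$. We also have

$$
\frac z{(t^2+z)^2}=\Big(1+\frac t2\,\partial_t\Big)\frac1{t^2+z}.
$$

It follows that

$$
\langle\sigma_0\rangle=\frac S\pi\int_0^\infty\Big(1-\phi-\frac{t\phi'}{2\phi}\Big)dt=\frac Q2-\kappa .
$$

Here we used $\int_0^\infty(1-\phi)\,dt=\pi Q/2S$ and integrated the last term by parts. Equation (15) becomes

$$
\Lambda_N-\frac{S^2}{4}-\kappa=\Big\langle\frac14-d^2-(\sigma-\sigma_0)\Big\rangle. \tag{17}
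$$

The total weight is $m$. It remains to bound the expression in brackets by $3/4$ when $\Lambda_N$ is the MON.

*Location of the roots:* Suppose first that $M=2n+1$. Consider

$$
R(s)=\mathrm{Re}\prod_\alpha(1+ic_\alpha s)=\rho(s)\cos\theta(s),\qquad\rho(s)=\prod_\alpha(1+\epsilon_\alpha s^2)^{1/2}.
$$

This is an even polynomial of degree $2n$. Its zeros are $\pm u_1,\dots,\pm u_n$, where $\theta(u_j)=\pi(j-\frac12)$.

We evaluate $R''/R'$ at $u_j$ in two ways, from the zeros and from the form $\rho\cos\theta$:

$$
\frac1{u_j}+\sum_{k\ne j}\frac{4u_j}{u_j^2-u_k^2}=\frac{2\rho'(u_j)}{\rho(u_j)}+\frac{\theta''(u_j)}{\theta'(u_j)} .
$$

Multiplying by $u_j/2$ and comparing with Eq. (7), we find

$$
F_j(u_1^2,\dots,u_n^2)=\frac32-\beta_j,\qquad\beta_j=-\frac{u_j\theta''(u_j)}{2\theta'(u_j)} .
$$

The number $\beta_j$ is a weighted mean of $\epsilon_\alpha u_j^2/(1+\epsilon_\alpha u_j^2)$, so $0<\beta_j<1$. These $F_j$ are thus positive, and the comparison principle gives $u_j^2\le x_j$.

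Deleting $u_1^2$ lowers each remaining $F_j$ by more than $2$. So all $F_j$ are negative for the list $(u_2^2,\dots,u_n^2)$. They are all positive for the list $(x_1,\dots,x_{n-1})$. A second comparison gives $x_j\le u_{j+1}^2$ for $j<n$. Since $\theta(\infty)=\pi(n+\frac12)$, we conclude that

$$
j-\frac12\le\frac{\theta(\sqrt{x_j})}{\pi}\le j+\frac12,\qquad j=1,\dots,n. \tag{18}
$$

*Error bound:* Let $\nu(s)$ be the number of roots with $x_j\le s^2$. Equation (18) implies that

$$
g(s)=\nu(s)+\frac12-\frac{\theta(s)}\pi
$$

satisfies $|g|\le1$ for all $s\ge0$.

Fix $z>0$ and regard $g$ as a function of $p=1/(1+zs^2)$. The quantities $h$ and $\sigma$ are the integrals of $p$ and $p(1-p)$ against $d\nu$. By Eq. (16), $h_0$ and $\sigma_0$ are the same integrals against $d\theta/\pi$. Integration by parts gives

$$
d=\int_0^1g\,dp,\qquad\sigma-\sigma_0=\int_0^1(1-2p)\,g\,dp. \tag{19}
$$

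In particular $|d|\le1$. Subtracting $d$ times the first integral from the second yields

$$
\sigma-\sigma_0\le d^2+\int_0^1|1-2p-d|\,dp .
$$

Adding it instead yields the stronger bound

$$
\sigma-\sigma_0\le-d^2+\int_0^1|1-2p+d|\,dp=\frac{1-d^2}{2}.
$$

Applying the latter bound also to $-g$, we get $|\sigma-\sigma_0|\le(1-d^2)/2$. Hence

$$
-\frac34\le-\frac14-\frac{d^2}2\le\frac14-d^2-(\sigma-\sigma_0)\le\frac34-\frac{3d^2}2\le\frac34 .
$$

At the node $z=0$ we have $d=\sigma=\sigma_0=0$, so the same bounds hold there. Together with Eq. (17), this proves Eq. (2) for odd $M$.

For even $M$, append a coefficient and let it tend to zero. For infinite $M$, truncate after an odd number of terms. In both cases $\|b\|$ changes by at most the sum of the added or omitted coefficients. The quantities $S$ and $m$ converge. So does $\kappa$, by dominated convergence, because $0\le-\ln\phi\le\ln(1+c_1^2/t^2)$. Equation (2) therefore holds whenever $S<\infty$.

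*Size of the constant:* Set $Q=1$. The inequality $-\ln\phi>1-\phi$ and Jensen's inequality $-\ln\phi\le S^{-1}\sum_\alpha c_\alpha\ln(1+\epsilon_\alpha/t^2)$ give

$$
\frac14<\kappa\le\frac12 .
$$

The whole range occurs. Let $K$ equal coefficients carry a fraction $w$ of $S$, and divide the rest into ever smaller pieces. Then $\kappa\to1/[2(1+\sqrt{1-w})]$ and $m\to w/K$. Taking $K$ large shows that the possible limits of $\mathrm{MON}-S^2/4$ as $S\to\infty$ fill exactly the interval $[\frac14,\frac12]$. Thus no function of $S$ alone can determine the MON with vanishing error.

For $M$ equal coefficients we have $\kappa=1/2$ and $m=1/M$. By Eq. (15), the remainder in Eq. (2) is then $m/4$ for odd $M$ and zero for even $M$. The order of the error bound is therefore optimal. We do not claim that the factor $3/4$ is optimal, but it cannot be lowered below $1/4$.

## IV. A sharp upper bound for the maximum occupation number

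Equation (15) already gives $\mathrm{MON}\le S^2/4+Q/2+m/4$. To obtain Eq. (4) we must replace $m$ by the smaller number $Q^2/S^2$.

*Reduction to the nodes:* Apply Eq. (14) to $\chi=zh_0$. From Eqs. (9) and (12), $\mathcal L(zh_0)=zh_0^2-S^2/4$. Symmetrization gives $\sum_\alpha\epsilon_\alpha^2h_0(\epsilon_\alpha)=(2S^2m-Q^2)/4$. Hence

$$
4\langle zh_0^2\rangle=S^2m-Q^2 .
$$

In the rest of this section we rescale the coefficients so that $S=1$. We put $\eta=2h_0$ and $\tau=1-Q$. Equation (15) then reads

$$
(1+Q)^2-4\Lambda_N=\tau^2-8Y=\langle\Theta\rangle,\qquad\Theta=4d^2+4\sigma-z\eta^2. \tag{20}
$$

Since $m\le Q$, Eq. (15) also gives $Y\le1/8$.

The case $M=1$ gives equality in Eq. (4). So let $M>1$, and suppose that $8Y\ge\tau^2>0$. We show that $\Theta$ is then strictly positive at every positive node.

*Two estimates at a node:* Let $z=\omega^2>0$ be a node and put $\xi=z\eta^2$. Since $c_1>\omega$,

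$$
\omega\eta=1-\sum_\alpha\frac{c_\alpha^2}{c_\alpha+\omega}<1-\frac\omega2 .
$$

Thus $\xi<\eta^2/(\eta+\frac12)^2$. In particular,

$$
\xi<1,\qquad\text{and}\qquad\xi<\frac34\ \text{ if }\eta\le3. \tag{21}
$$

The second estimate is

$$
z\eta\le c_1(1-c_1)\le\sum_{\alpha<\beta}c_\alpha c_\beta=\frac\tau2. \tag{22}
$$

To prove its first inequality, put $r_\alpha=c_\alpha/\omega$. Then $r_1>1$, no $r_\alpha$ equals one, and $\eta=\sum_\alpha r_\alpha/(1+r_\alpha)$. We need $\eta\le r_1\sum_{\alpha\ge2}r_\alpha$.

If $r_2>1$, the first two terms of $\eta$ add up to at most $(r_1+r_2)/2\le r_1r_2$. Each further term is at most $r_1r_\alpha$, so the claim follows.

If $r_2<1$, the condition $G(z)=0$ reads

$$
\frac{r_1}{r_1^2-1}=\sum_{\alpha\ge2}\frac{r_\alpha}{1-r_\alpha^2}.
$$

The function $r/(1-r^2)$ increases on $(0,1)$ and equals the left side at $r=1/r_1$. Hence $r_\alpha\le1/r_1$ for $\alpha\ge2$. Using the same condition to eliminate the first term of $\eta$, we find

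$$
\eta=\sum_{\alpha\ge2}r_\alpha\frac{r_1-r_\alpha}{1-r_\alpha^2}\le r_1\sum_{\alpha\ge2}r_\alpha .
$$

This proves Eq. (22).

*Positivity:* Put $\bar p=Y/(Y+z)$. Since $y_j\le Y$, we have $h\ge\bar p$. The Cauchy–Schwarz inequality gives $\sigma\ge zh^2/Y$. With $2d=2h-(\eta-1)$, this yields

$$
\Theta\ge\frac{4h^2}{\bar p}-4h(\eta-1)+(\eta-1)^2-\xi. \tag{23}
$$

If $\eta\ge3$, minimize the right side over all real $h$:

$$
\Theta\ge z\left[\frac{(\eta-1)^2}{Y+z}-\eta^2\right].
$$

This is positive, because $Y+z<\frac18+\frac19<\frac49\le(\eta-1)^2/\eta^2$.

If $\eta<3$, the right side of Eq. (23) increases with $h$ for $h\ge\bar p$. Therefore

$$
\Theta\ge(\eta-1)^2+4\bar p(2-\eta)-\xi .
$$

For any number $p_*$ with $(\bar p-p_*)(2-\eta)\ge0$, we may replace $\bar p$ by $p_*$ and complete the square in $\eta$. This gives

$$
\Theta\ge4p_*(1-p_*)-\xi. \tag{24}
$$

For $\eta\le2$, our assumption and Eq. (22) give $Y\ge\tau^2/8\ge z\xi/2$. So $\bar p\ge\xi/(2+\xi)$, and we take this value for $p_*$. Then

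$$
\Theta\ge\frac{8\xi}{(2+\xi)^2}-\xi>0,
$$

since $(2+\xi)^2<(11/4)^2<8$.

For $2<\eta<3$, the bounds $Y\le1/8$ and $\xi<3/4$ give

$$
1-\bar p\ge\frac{8\xi}{\eta^2+8\xi}\ge\frac{8\xi}{15}.
$$

We take $p_*=1-8\xi/15$, which exceeds $3/5$. Then $\Theta\ge\frac{32}{25}\xi-\xi>0$.

*Result:* We have shown that $\Theta>0$ at all positive nodes. At the remaining node, $\Theta(0)=(2n+1-M)^2\ge0$. But our assumption and Eq. (20) require $\langle\Theta\rangle\le0$. This is possible only if there are no positive nodes and $M=2n+1$. In that case the coefficients are all equal and $\langle\Theta\rangle=0$. In every other case $8Y<\tau^2$.

Restoring the scale gives $\Lambda_N\le(S+Q/S)^2/4$ for all $N$. This proves Eq. (4) with its equality cases, and truncation extends the inequality to infinite $M$.

For a normalized state $S\ge1$. The constant $1$ in Eq. (1) can thus be replaced by $\frac12+1/(4S^2)\le\frac34$.

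## V. The maximum occupation number for a fixed number of fermions

If $S=\infty$, the MON is infinite and the particle number sets the limit. Let $\Lambda(N)$ be the supremum of the expectation value of $b^\dagger b$ over states with at most $2N$ fermions. Take $Q=1$ and define the BCS value

$$
E(N)=\sup\Big\{\Big(\sum_\alpha c_\alpha\sqrt{v_\alpha(1-v_\alpha)}\Big)^2:\ 0\le v_\alpha\le1,\ \sum_\alpha v_\alpha\le N\Big\}.
$$

The asymptotic exactness of BCS theory for such interactions is classical [13]. Our method gives explicit bounds for every pair state and every integer $N\ge1$:

$$
E(N)\le\Lambda(N)\le E\big(N-\tfrac12\big)+\frac12+\frac{c_1^2}{4}. \tag{25}
$$

Assume first that $M$ is finite. If $2N\ge M+1$, both BCS values equal $S^2/4$ and $\Lambda(N)=\mathrm{MON}$. Equation (25) then follows from Eqs. (1) and (15), since $m\le c_1^2$. Otherwise $2N\le M$, and $\Lambda(N)=\Lambda_N$ by Sec. II.

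*Upper bound:* For $\gamma>0$ put

$$
e_\alpha=\sqrt{\epsilon_\alpha+\gamma^2},\qquad v_\alpha=\frac12\Big(1-\frac\gamma{e_\alpha}\Big),\qquad A=\sum_\alpha\frac{\epsilon_\alpha}{e_\alpha}.
$$

Choose $\gamma$ so that $\sum_\alpha v_\alpha=N-\frac12$. Since $\sum_\alpha c_\alpha\sqrt{v_\alpha(1-v_\alpha)}=A/2$, we have $A^2/4\le E(N-\frac12)$.

Now repeat Sec. II with $\omega=\sqrt{z+\gamma^2}$ and

$$
h_0(z)=\frac12\sum_\alpha\frac{\epsilon_\alpha}{e_\alpha(e_\alpha+\omega)},\qquad G(z)=\frac1A\sum_\alpha\frac{\epsilon_\alpha}{e_\alpha}\,\frac z{z-\epsilon_\alpha}.
$$

The same symmetrization proves Eq. (12) with $A$ in place of $S$. We also have $h_0(0)=N-\frac12$ and $\langle1\rangle=A^{-1}\sum_\alpha\epsilon_\alpha^2/e_\alpha\le c_1^2$.

The difference

$$
\sum_\alpha\frac{\epsilon_\alpha}{\epsilon_\alpha-z}-2h_0=\omega\sum_\alpha\frac{\epsilon_\alpha}{e_\alpha(\epsilon_\alpha-z)}
$$

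still vanishes at the positive nodes. At $z=0$ it equals $\gamma\sum_\alpha e_\alpha^{-1}=\gamma A/\mu_0$. So Eq. (14) acquires the extra term $\gamma A\chi(0)$.

We again use $\chi=1$, $h_0$ and $h$. The extra terms combine to $\gamma A\,d(0)$, which vanishes because $h(0)=N-1$. Hence

$$
\Lambda_N=\frac{A^2}4+\frac12+\frac{\langle1\rangle}4-\langle d^2+\sigma\rangle .
$$

This proves the upper bound. For equal coefficients it is an equality and reproduces Yang's value.

*Lower bound:* In the definition of $E(N)$ we can replace $v_\alpha$ by $\min(v_\alpha,1-v_\alpha)$ and then raise these numbers towards $1/2$. By continuity, it therefore suffices to treat $0<v_\alpha<1$ with $\sum_\alpha v_\alpha=N$.

For such $v_\alpha$ there are weights $w_\alpha>0$ with the following property [14]. If a set of $N$ levels is drawn with probability proportional to the product of its weights, then level $\alpha$ is included with probability $v_\alpha$. We use the square roots of these probabilities as the amplitudes of a trial state.

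For $\alpha\ne\beta$, let $\pi_{ab}$, with $a,b\in\{0,1\}$, be the joint distribution of the two occupations. Let $s_k$ be the elementary symmetric polynomials of the other weights. Then

$$
(\pi_{11},\pi_{10},\pi_{01},\pi_{00})\propto(w_\alpha w_\beta s_{N-2},\ w_\alpha s_{N-1},\ w_\beta s_{N-1},\ s_N),
$$

and the expectation value of $P_\alpha^\dagger P_\beta$ is $\sqrt{\pi_{10}\pi_{01}}$.

Newton's inequality $s_{N-1}^2\ge s_{N-2}s_N$ shows that the two occupations have nonpositive covariance. So $\pi_{10}\ge v_\alpha(1-v_\beta)$ and $\pi_{01}\ge v_\beta(1-v_\alpha)$. The diagonal terms contribute $\epsilon_\alpha v_\alpha\ge\epsilon_\alpha v_\alpha(1-v_\alpha)$. Summing over $\alpha$ and $\beta$ gives the lower bound.

For infinite $M$, truncate the sum and renormalize. By the Cauchy–Schwarz inequality, the omitted terms change $\sqrt{\Lambda(N)}$ and $\sqrt{E(N)}$ by at most $(N\sum_{\rm omitted}\epsilon_\alpha)^{1/2}$. This tends to zero, so Eq. (25) holds in general.

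## VI. The maximum occupation number for an exciton state

Consider the $1s$ exciton of Ref. [1], with Bohr radius $a_x$, in a periodic cube of volume $V$. Its coefficients are $c_{\mathbf k}\propto(1+k^2a_x^2)^{-2}$.

By Poisson summation, $S^2=V/(\pi a_x^3)$ up to terms exponentially small in the side length. For large $V$ one finds $Sc_1\to8$ and $m\simeq7\pi a_x^3/2V$. With $S$ and $\kappa$ evaluated for the finite box, the error bound in Eq. (2) is therefore asymptotic to $21\pi a_x^3/8V$.

To take the limit of $\kappa$, rescale $t$ by $c_1$ in Eq. (3). The momentum sums become integrals, and dominated convergence applies as in Sec. III. We obtain

$$
\mathrm{MON}=\frac V{4\pi a_x^3}+\kappa_3+o(1),\qquad
\kappa_3=-\frac4\pi\int_0^\infty\ln\left[\frac4\pi\int_0^\infty\frac{t^2k^2(1+k^2)^2}{1+t^2(1+k^2)^4}\,dk\right]dt. \tag{26}
$$

In a periodic square of area $V$ the coefficients are $c_{\mathbf k}\propto(1+k^2a_x^2/4)^{-3/2}$. Now $Sc_1\to4$ and $m\simeq2\pi a_x^2/7V$. The substitution $u=(1+k^2a_x^2/4)^{-1/2}$ gives

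$$
\mathrm{MON}=\frac{2V}{\pi a_x^2}+\kappa_2+o(1),\qquad
\kappa_2=-\frac2\pi\int_0^\infty\ln\left[\int_0^1\frac{t^2\,du}{t^2+u^6}\right]dt. \tag{27}
$$

The leading terms are those of Ref. [1]. The constants $\kappa_2$ and $\kappa_3$ do not depend on $a_x$.

## VII. The maximum occupation number for a Gaussian state

An isotropic Gaussian pair state in three dimensions has the coefficients $(1-q^2)^{3/2}q^{n_1+n_2+n_3}$, with integers $n_i\ge0$. The parameter $0\le q<1$ is fixed by the ratio of the two widths. Summing the geometric series gives

$$
S^2=\left(\frac{1+q}{1-q}\right)^3,\qquad mS^2=\frac{(1+q)^6}{(1+q+q^2)^3}\le\frac{64}{27}.
$$

For every ratio of the widths we therefore have

$$
\left|\mathrm{MON}-\frac{S^2}4-\kappa\right|\le\frac{16}{9S^2}. \tag{28}
$$

Reference [1] also uses this state to model a trapped atom. Equation (28) controls the error within that two-fermion model. It does not control the error made by treating a many-fermion atom as a pair.

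## VIII. Conclusions

The maximum occupation number of a two-fermion boson is $S^2/4+\kappa$, up to an explicit error that vanishes as $S\to\infty$, uniformly over all pair states. For excitons and Gaussian states the error is inversely proportional to the maximum occupation number itself. The constant $\kappa$ lies between $1/4$ and $1/2$ and depends on the shape of the pair wave function.

If only $S$ is known, the occupation number cannot exceed $(S+1/S)^2/4$, and this value is attained whenever $S^2$ is an odd integer. If the particle number is restricted, the maximum exceeds the BCS value by at most $3/4$. All of these bounds depend only on the internal structure of the boson, so they hold whatever the interactions between the bosons may be.
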